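\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\BF}{\mathsf{BF}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Bun}{\mathsf{Bun}}
\newcommand{\Kb}{\mathrm{K}^b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sq}{\operatorname{Sq}}

\title[Root Squares and the Derived Category of Permutohedral Space]{Root Squares and the Derived Category\\ of Permutohedral Space}
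\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Norledge proved that the indexing of invertible sheaves on permutohedral space by Boolean functions is a homomorphism of bimonoids. We extend this homomorphism to an equivalence of bimonoids, which presents the whole derived category by generators and relations. The generators are the generalized permutohedra. The relations are the inclusion-exclusion sequences obtained by stretching a polytope in both directions along a root. The theorem holds over any field, equivariantly for any subgroup of the torus, and for the toric variety of any rational hyperplane arrangement, where in the singular case one takes perfect complexes and splits idempotents. It holds for no other projective fan.

As applications, we identify the valuative category of Elias--Miyata--Proudfoot--Vecchi with the homotopy category of Schubert matroids, and we prove that three notions of valuation, whose comparison was asked for by Eur--Huh--Larson, agree for every smooth arrangement fan.
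\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A lattice polytope $P$ can be read as an invertible sheaf $\cO_P$ on any toric variety whose fan refines the normal fan of $P$. Minkowski sums then become tensor products, inclusions become maps of sheaves, and passing to a face becomes restriction to an orbit closure. For generalized permutohedra, products and faces are the operations of the Hopf monoid of Aguiar--Ardila \cite{AA}, and the relevant variety is permutohedral space. Norledge \cite{Nor} showed that this variety is itself a bimonoid in species, and that its operations induce the combinatorial ones. The main theorem of \cite{Nor} states that
\[
\BF\to\mathsf{Mod},\qquad z\mapsto\cO_z
\]
is a strong homomorphism from the bimonoid of Boolean functions, which contains the generalized permutohedra $\GP$, to the bimonoid of sheaves of modules.

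That homomorphism reaches only the invertible sheaves, and only isomorphisms between them. Our goal is to show that the same combinatorics accounts for all coherent sheaves and all of their extensions. For this we must know the relations among the sheaves $\cO_P$. Given a polytope $P$ and a root $\alpha=e_i-e_j$, there is a complex of inclusions
\begin{equation}\label{eq:root}
P\ \longrightarrow\ \big(P+[0,\alpha]\big)\oplus\big(P+[-\alpha,0]\big)\ \longrightarrow\ P+[-\alpha,\alpha],
\end{equation}
which we call a \emph{root square}. It gives a short exact sequence of sheaves. Our main result, Theorem~\ref{thm:main}, says that no further relations are needed: we have an equivalence of bimonoids
\[
\Kb(\GP)\big/\langle\text{root squares}\rangle\ \xrightarrow{\ \sim\ }\ \mathrm{D}^b(\text{coherent sheaves on permutohedral space}).
\]
The left-hand side is a strict bimonoid, defined by products and faces of polytopes alone. Norledge's homomorphism is the part of this equivalence which concerns invertible sheaves, see Remark~\ref{rem:recover}.

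We prove the theorem for every rational hyperplane arrangement in place of the braid arrangement, over every field, and equivariantly for every subgroup of the torus. In particular it covers all Weyl types. When the toric variety is singular, the right-hand side becomes the category of perfect complexes, and one splits idempotents on the left. The theorem is sharp in two senses. No pair of roots $\pm\alpha$ can be omitted, and arrangement fans are the only projective fans for which root squares generate the relations, see Proposition~\ref{prop:sharp}.

Several earlier works are close to ours. At the level of Grothendieck groups, Morelli \cite{Mor} related toric $K$-theory to McMullen's polytope algebra \cite{McM89}. Ardila--Sanchez \cite{AS} and Bastidas \cite{Bas} showed that valuative relations are compatible with the Hopf structure, and Bastidas also treats the face operations for general arrangements. At the level of categories, Fang--Liu--Treumann--Zaslow \cite{FLTZ} embedded equivariant perfect complexes into constructible sheaves, see also \cite{BH}. Sanchez \cite{San} used this embedding to construct exact inclusion-exclusion complexes, and an exceptional collection of Schubert matroids on permutohedral space. Thus it is known that polytopes generate. For smooth fans, Cox's construction \cite{Cox} also gives a presentation using \emph{all} invertible sheaves, with a family of Koszul relations for each primitive collection. On permutohedral space over $n$ points, that is on the order of $4^n$ families. What is new here, to our knowledge, is that the $\binom n2$ families \eqref{eq:root} generate every relation among polytopes, that the corresponding statement survives for singular arrangements, and that the resulting presentation is one of bimonoids. The method is Serre's classical one of twisting until higher cohomology vanishes. The point is that, for an arrangement, the twisting can be done by root squares alone.

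The paper is organized as follows. Part~\ref{part1} fixes conventions. We define bimonoids valued in categories as pseudofunctors. This is strictly stronger than the list of coherence conditions conjectured to be complete in \cite{Nor}, see Remark~\ref{rem:coherence}. Part~\ref{part2} begins with the bimonoid of toric varieties in Section~\ref{sec:toric} and the indexing of invertible sheaves in Section~\ref{sec:BF}. Both sections adapt constructions of \cite{Nor} to arrangements. The main theorem is proved in Section~\ref{sec:main}.

In Section~\ref{sec:val}, we deduce that root squares and polyhedral subdivisions generate the same relations. We then turn to numerical valuations. Eur--Huh--Larson \cite[Question A.3]{EHL} ask how the various notions of valuation compare on the lattice polytopes whose normal fans coarsen a fixed fan. Earlier comparisons are due to McMullen \cite{McM09} for all lattice polytopes, and to Derksen--Fink \cite{DF} for subdivisions in type $A$. Theorem~\ref{thm:numerical} shows that additivity, inclusion-exclusion for subdivisions, and strong valuativity agree for every smooth arrangement. Example~\ref{ex:singular} shows that smoothness cannot be dropped.

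In Section~\ref{sec:matroids}, we restrict to matroids. Elias--Miyata--Proudfoot--Vecchi \cite{EMPV} introduced the valuative category of matroids and computed its Grothendieck group. Theorem~\ref{thm:matroids} determines the category itself. It is the homotopy category of Schubert matroids, and it embeds in the equivariant derived category of permutohedral space.

\subsection*{Future Work}
Root squares make sense for arbitrary real arrangements, such as those of types $H_3$ and $H_4$, where there is no toric variety. It would be interesting to identify the quotient category there. We also leave open the weakest notion in the question of Eur--Huh--Larson, which asks for inclusion-exclusion only when a polytope is cut by one hyperplane.

\part{Background}\label{part1}

\section{Arrangements and Bimonoids}

\subsection{Rational Arrangements}
Fix a field $\Bbbk$. Let $M$ be a lattice and let $V=\Hom(M,\bR)$. We view points of $M_\bR=M\otimes\bR$ as linear functions on $V$, and we compare functions pointwise. A set of \emph{roots} is a finite set $R=-R$ of primitive vectors of $M$. No reflection symmetry is assumed.

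The hyperplanes $\alpha^\perp$, $\alpha\in R$, cut $V$ into closed cones called \emph{faces}. We write $G\leq F$ if $G\subseteq F$. The smallest face is denoted $O$, and the maximal faces are the \emph{chambers}. The \emph{Tits product} $FG$ is the face whose relative interior contains $v+\epsilon v'$, where $v,v'$ lie in the relative interiors of $F,G$ and $\epsilon>0$ is small. This product is associative, $F\leq FG$, and $FG$ and $GF$ have the same span. If $G\leq F$, then $FG=GF=F$.

Let $R_F$ be the set of roots which vanish on $F$. It depends only on the span of $F$, and this span is the smallest face of $R_F$. For a face $H$ of $R$, let $H/F$ be the face of $R_F$ whose relative interior contains that of $H$. Then $FH/F=H/F$, and the chambers of $R_F$ are the cones $C/F$ for chambers $C$ of $R$.

We call $R$ \emph{smooth} if each chamber is generated modulo $O$ by a lattice basis. Then each $R_F$ is smooth too. The smooth arrangements are the crystallographic ones \cite{CRT}, and they include every Weyl arrangement with $M$ the root lattice.

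\begin{ex}
The braid arrangement over a finite set $I$ has $M=\bZ I$ and $R=\{e_i-e_j\mid i\neq j\}$. It is smooth, and its faces are the compositions $F=(S_1,\dots,S_k)$ of $I$.
\end{ex}

\subsection{Coherent Bimonoids}
We also choose a subgroup $\Lambda\subseteq M$, of \emph{allowed translations}. Fix a groupoid whose objects are triples $(M,R,\Lambda)$ and whose morphisms $\sigma$ are lattice isomorphisms preserving $R$ and $\Lambda$. The setting of \cite{Nor} is that of braid arrangements and bijections of finite sets, with $\Lambda=M$.

Let $\mathcal B$ be the category whose objects are the faces of these triples, with generating morphisms
\[
\mu_{F,G}:F\to G,\qquad \Delta_{F,G}:G\to F,\qquad \beta:F\to\widetilde F,\qquad \sigma:F\to F'.
\]
Here $G\leq F$, the face $\widetilde F$ has the same span as $F$, and $F'$ is the transport of $F$ along $\sigma$. The relations are the bimonoid axioms of Aguiar--Mahajan \cite{AM}, together with naturality in $\sigma$. That is, the $\sigma$'s and the $\beta$'s each compose functorially, the $\sigma$'s commute with the other generators, $\mu_{F,F}=\Delta_{F,F}=\mathrm{id}$, and
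\begin{gather*}
\beta\mu_{F,G}=\mu_{\widetilde GF,\widetilde G}\beta,\qquad
\beta\Delta_{F,G}=\Delta_{\widetilde GF,\widetilde G}\beta,\qquad
\mu_{G,E}\mu_{F,G}=\mu_{F,E},\qquad
\Delta_{F,G}\Delta_{G,E}=\Delta_{F,E},\\
\Delta_{G,E}\,\mu_{F,E}=\mu_{GF,G}\,\beta\,\Delta_{FG,F}\qquad\text{for } E\leq F,G.
\end{gather*}
A \emph{bimonoid} is a strictly unital pseudofunctor $\mathcal B\to\mathsf{Cat}$. It is \emph{strict} if it is a functor. A \emph{homomorphism} is a pseudonatural transformation, and it is an \emph{equivalence} if its components are equivalences of categories.

\begin{remark}\label{rem:coherence}
Each coherence condition of \cite{Nor} equates two pastings of structural $2$-cells with the same boundary. Therefore, for braid arrangements, our bimonoids are bimonoids in cospecies in the sense of \cite{Nor}, and our homomorphisms are strong homomorphisms.

The converse fails. Let every component be the category of complex vector spaces, and let all functors and $2$-cells be identities, except that each $2$-cell $\mathrm B_{F,G,E}$ for the last relation above ($E<F,G$) is multiplication by $2$. Just one of the eleven conditions of \cite{Nor} involves $\mathrm B$, once on each side, so all eleven hold. But for $O<E<F$, we may compare $\Delta_{F,O}\mu_{F,O}$ with the identity using $\mathrm B_{F,F,O}$, or by factoring through $E$ and using $\mathrm B_{E,E,O}$ and $\mathrm B_{F,F,E}$. The results are $2$ and $4$.
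\end{remark}

\subsection{Complexes}\label{sec:complexes}
For an additive category $\mathcal A$, let $\Kb(\mathcal A)$ be the homotopy category of bounded complexes. A triangulated subcategory is \emph{thick} if it is closed under direct summands. Quotients are Verdier quotients, and $(-)^\natural$ denotes idempotent completion, which is again triangulated \cite{BS}. These constructions apply to functors and natural transformations as well as to categories. Hence they may be applied componentwise to additive bimonoids and their homomorphisms, provided that the subcategories being divided out are preserved.

We shall use the following standard fact on semiorthogonality. If $\mathcal S,\mathcal T$ are triangulated subcategories with $\Hom(\mathcal S,\mathcal T)=0$, then every object $A$ of the triangulated subcategory which they generate lies in a triangle $S\to A\to T\to S[1]$ with $S\in\mathcal S$ and $T\in\mathcal T$.

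\part{Toric Varieties of Arrangements}\label{part2}

\section{The Bimonoid of Toric Varieties}\label{sec:toric}

\subsection{Embeddings and Projections}
Let $X_F$ be the toric variety of the fan of $R_F$, taken modulo the span of $F$. It is glued from the charts
\[
U_{F,H}:=\operatorname{Spec}\Bbbk\big[f^h\ \big|\ h\in M,\ h\leq0\text{ on }H/F\big].
\]
It is projective, since its fan is the normal fan of the zonotope
\[
Z_F:=\sum_{\alpha\in R_F^+}[0,\alpha],
\]
where $R_F^+$ contains one root from each pair $\pm\alpha$ in $R_F$. For the braid arrangement, $X_F$ is the product of the permutohedral spaces over $S_1,\dots,S_k$.

Let $G\leq F$. The fan of $R_G$ refines the fan of $R_F$, and the latter is also the star of the cone $F/G$. This gives a projection and a closed embedding,
\[
\pi_{F,G}:X_G\to X_F\qquad\text{and}\qquad\iota_{F,G}:X_F\to X_G.
\]
The projection maps $U_{G,H}$ to $U_{F,H}$, and pulls $f^h$ back to $f^h$. The embedding maps $U_{F,H}$ to $U_{G,FH}$. It pulls $f^h$ back to $f^h$ if $h$ vanishes on $F$, and to $0$ otherwise.

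\begin{prop}
Sending $\mu_{F,G}$ to $\pi_{F,G}$, $\Delta_{F,G}$ to $\iota_{F,G}$, $\beta$ to the identity, and $\sigma$ to the induced isomorphism defines a contravariant functor from $\mathcal B$ to varieties.
\end{prop}
\begin{proof}
The maps $\pi_{F,G}$ and $\iota_{F,G}$ depend only on $R_G$ and the cone $F/G$, which gives naturality in $\beta$. The other relations are immediate from the formulas, apart from the last. Both $\pi_{G,E}\,\iota_{F,E}$ and $\iota_{GF,G}\,\pi_{FG,F}$ map $U_{F,H}$ to $U_{G,FH}=U_{G,GFH}$. The first keeps $f^h$ exactly when $h$ vanishes on $F$, and the second exactly when $h$ vanishes on $GF$. Here $h\leq0$ on $GF$ and $h=0$ on $G$. If $h$ vanishes on $F$, then it vanishes at a relative interior point of $GF$, and so on all of $GF$. The converse holds because the span of $GF$ contains $F$.
\end{proof}

\subsection{The Bimonoid of Perfect Complexes}
The subgroup $T_\Lambda=\operatorname{Spec}\Bbbk[M/\Lambda]$ of the torus $\operatorname{Spec}\Bbbk[M]$ acts on every $X_F$, compatibly with the maps above. From now on, all sheaves on $X_F$ are $T_\Lambda$-equivariant. Concretely, their modules of sections on the charts are compatibly graded by $M/\Lambda$. The case $\Lambda=M$ is that of ordinary sheaves, and the case $\Lambda=0$ is that of torus equivariant sheaves.

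Let $\Bun[F]$ be the category of vector bundles on $X_F$, and let $\Perf[F]$ be the quotient of $\Kb(\Bun[F])$ by the exact complexes. Pullback is pseudofunctorial and preserves bounded exact complexes of vector bundles. Therefore $\Bun$ and $\Perf$ are bimonoids, with multiplication $\pi_{F,G}^*$ and comultiplication $\iota_{F,G}^*$.

We recall some standard consequences of projectivity and of the exactness of $T_\Lambda$-invariants. The category $\Perf[F]$ is a thick subcategory of the bounded derived category of coherent sheaves, and so it is idempotent complete \cite{BS}. It is the whole bounded derived category if $X_F$ is smooth. For a vector bundle $\mathcal E$ and a coherent sheaf $\mathcal F$, we have
\begin{equation}\label{eq:ext}
\Hom(\mathcal E,\mathcal F[i])=H^i(X_F,\mathcal E^\vee\otimes\mathcal F)^{T_\Lambda}.
\end{equation}

\section{Boolean Functions of an Arrangement}\label{sec:BF}

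\subsection{The Linear Bimonoid of Boolean Functions}
Let $\BF[F]$ be the group of functions $z:V\to\bR$ which agree with an element of $M$ on each chamber of $R_F$. For a chamber $C$ of $R$, let $z_C\in M$ be the element which agrees with $z$ on $C$. For the braid arrangement, evaluation at characteristic functions of subsets identifies $\BF[F]$ with the tuples of Boolean functions considered in \cite{Nor}.

Let $\GP[F]\subseteq\BF[F]$ consist of the convex functions. We identify a convex $z$ with the polytope $\{x\in M_\bR\mid x\leq z\}$, whose vertices are the $z_C$. Thus $\GP[F]$ is the set of lattice polytopes with edges parallel to roots in $R_F$, and addition is Minkowski sum. Since $Z_F$ is strictly convex on the fan of $R_F$, so is $z+nZ_F$ for any $z\in\BF[F]$ and all large $n$.

We make $\BF[F]$ a $\Bbbk$-linear category by putting
\[
\Hom(z,w):=\bigoplus_{h\in\Lambda,\ z+h\leq w}\Bbbk\cdot f^h,\qquad f^h\circ f^{h'}=f^{h+h'},
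\]
and we adjoin formal finite direct sums. We regard $\GP[F]$ as a full additive subcategory. Its morphisms are spanned by the allowed translations which carry one polytope into another. Addition of functions defines a tensor product $\otimes$ on both categories. By a \emph{term} of a complex, we mean one of the functions occurring in it as a summand.

Let $G\leq F$. The multiplication $\mu_{F,G}$ is the inclusion $\BF[F]\subseteq\BF[G]$. For $z\in\BF[O]$, let $z^F$ be the unique element of $\BF[F]$ which agrees with $z$ near the relative interior of $F$, so that
\[
(z^F)_C=z_{FC}.
\]
If $z$ is a polytope, then $z^F$ is its face in the direction $F$. The comultiplication $\Delta_{F,G}$ sends $z$ to $z^F$. It sends a morphism $f^h:z\to w$ to $f^h$ if the nonnegative function $u=w-z-h$ vanishes on $F$, and to $0$ otherwise. This is well-defined because $u^F\geq0$ in the first case. It is a functor because a sum of nonnegative functions vanishes on $F$ only if both do. Each $\beta$ acts as the identity, and each $\sigma$ by transport of structure.

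\begin{prop}
These functors make $\BF$ a strict bimonoid, with sub-bimonoid $\GP$.
\end{prop}
\begin{proof}
On objects, the relations follow from $(z^F)^G=z^{FG}$, together with $z^F=z$ for $z\in\BF[F]$. On morphisms, note that a nonnegative $u\in\BF[F]$ vanishes on a face $H$ if and only if it vanishes on $H/F$. Hence it vanishes on $H$ if and only if it vanishes on $FH$. This gives naturality in $\beta$ and the last relation. For coassociativity, $u$ and $u^G$ agree on $F$ when $G\leq F$. The remaining relations are clear.
\end{proof}

\subsection{The Indexing of Invertible Sheaves}
For $z\in\BF[F]$, let $\cO_z$ be the sheaf on $X_F$ with
\[
\cO_z(U_{F,H}):=\bigoplus_{h\in M,\ h\leq z\text{ on }H/F}\Bbbk\cdot f^h.
\]
For a chamber $C$, it is free over $U_{F,C}$ on the generator $e_C:=f^{z_C}$. The invariant global sections of $\cO_{w-z}$ are spanned by the $f^h$ with $h\in\Lambda$ and $h\leq w-z$. Therefore $z\mapsto\cO_z$ is a fully faithful functor $\cO:\BF[F]\to\Bun[F]$.

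\begin{prop}\label{prop:hom}
These functors form a homomorphism of bimonoids $\cO:\BF\to\Bun$.
\end{prop}
\begin{proof}
Let $t:F\to G$ be a morphism of $\mathcal B$, and let $\theta:X_G\to X_F$ be the corresponding map. Call an isomorphism $\theta^*\cO_z\to\cO_{t(z)}$ \emph{monomial} if for each chamber $C$ there is a chamber $D$ such that $\theta(U_{G,C})\subseteq U_{F,D}$ and $\theta^*e_D\mapsto e_C$. Composites of monomial isomorphisms are monomial.

There is at most one monomial isomorphism for given $t$ and $z$. Indeed, two of them differ by a nonzero scalar, because $X_G$ is a complete toric variety. On $U_{G,C}$, this scalar is the pullback of a transition function $e_D/e_{D'}$. Since $\theta$ pulls monomials back to monomials or to zero, the scalar is a monomial with coefficient $1$, and so equals $1$.

It now suffices to construct monomial isomorphisms, natural in $z$, for the generators of $\mathcal B$. Uniqueness will then show that their composite along a word depends only on the morphism which the word represents, and this is pseudonaturality. For $\mu$, $\beta$ and $\sigma$, we match the generators $e_C$ in the evident way. For $\Delta_{F,G}$, we define
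\[
\iota_{F,G}^*\cO_z\to\cO_{z^F},\qquad \iota_{F,G}^*e_{FC}\mapsto e_C.
\]
The exponents $z_{FC}-z_{FD}$ of the relevant transition functions vanish on $F$. Hence these functions pull back to the transition functions of $\cO_{z^F}$, and the local isomorphisms glue. A morphism $f^h:z\to w$ acts on the generators over $U_{G,FC}$ by $f^{-u_{FC}}$, where $u=w-z-h$. This pulls back to itself if $u$ vanishes on $F$, and to $0$ otherwise, which is naturality.
\end{proof}

We need two classical facts. If $z$ is convex, then the $e_C$ are global sections, and Demazure's vanishing theorem for globally generated invertible sheaves on complete toric varieties \cite[Section 7]{Dan} gives
\begin{equation}\label{eq:demazure}
H^i(X_F,\cO_z)=0\qquad\text{for } i>0.
\end{equation}
Secondly, every coherent sheaf is a quotient of a finite sum of sheaves $\cO_z$. For this, twist by a high power of the ample sheaf $\cO_{Z_F}$ and choose homogeneous generating sections.

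\section{Root Squares and Perfect Complexes}\label{sec:main}

\subsection{Squares}
Let $z,a,b\in\BF[F]$, where $a,b\geq0$ and the pointwise product $ab$ is zero. The associated \emph{square} is the complex
\[
\Sq(z;a,b):=\Big[\ z\xrightarrow{(1,1)}(z+a)\oplus(z+b)\xrightarrow{(1,-1)}z+a+b\ \Big].
\]

\begin{lem}\label{lem:square}
The complex $\cO(\Sq(z;a,b))$ is exact. If the four terms are convex, and $P=z+a$ and $Q=z+b$, then $z=P\cap Q$ and $z+a+b=P\cup Q$.
\end{lem}
\begin{proof}
On each chamber, one of $a,b$ vanishes identically. Over the corresponding chart, the complex is therefore the cone of an isomorphism.

We have $z=P\cap Q$ because $\min(a,b)=0$. Suppose that $x\in M_\bR$ satisfies $x\leq z+a+b$. The subset $\{x>z\}$ of $V$ is convex, and it is covered by the disjoint open sets $\{a>0\}$ and $\{b>0\}$. It thus lies in one of them, and so $x\leq z+a$ or $x\leq z+b$.
\end{proof}

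For a root $\alpha$, put $\alpha^+:=\max(\alpha,0)$ and $\alpha^-:=\max(-\alpha,0)=\alpha^+-\alpha$. These are the segments $[0,\alpha]$ and $[-\alpha,0]$, so the root square \eqref{eq:root} is $\Sq(P;\alpha^+,\alpha^-)$. Let $\cR[F]\subseteq\Kb(\GP[F])$ be the thick subcategory generated by the root squares with $P\in\GP[F]$ and $\alpha\in R_F$, and let
\[
\Val[F]:=\Kb(\GP[F])\big/\cR[F].
\]

\begin{prop}\label{prop:val}
The operations of $\GP$ make $\Val$ a strict bimonoid.
\end{prop}
\begin{proof}
The functors $\mu$, $\beta$ and $\sigma$ send root squares to root squares. So does $\Delta_{F,G}$ when $\alpha\in R_F$. Otherwise we may assume that $\alpha>0$ on the relative interior of $F$. Then $\Delta_{F,G}$ sends the two arrows which add $\alpha^-$ to identities, and the two which add $\alpha^+$ to zero. The result is contractible.
\end{proof}

\subsection{Stretching a Complex}
Let $L_\alpha$ be the complex $\alpha^+\oplus\alpha^-\to\alpha^++\alpha^-$, in degrees $0$ and $1$. The first map of $\Sq(0;\alpha^+,\alpha^-)$ is a chain map from the tensor unit to $L_\alpha$. For $B\in\Kb(\BF[F])$ and $n\geq0$, we obtain a map
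\[
\eta_n:B\to B_n:=B\otimes\bigotimes_{\alpha\in R_F^+}L_\alpha^{\otimes n}.
\]

\begin{lem}\label{lem:stretch}
The map $\cO(\eta_n)$ is a quasi-isomorphism. Every term of $B_n$ has the form $w+nZ_F+c$, where $w$ is a term of $B$ and $c$ is convex. If $B\in\Kb(\GP[F])$, then $\eta_n$ is invertible in $\Val[F]$.
\end{lem}
\begin{proof}
Up to shift, the cone of $B\to B\otimes L_\alpha$ is $B\otimes\Sq(0;\alpha^+,\alpha^-)$. Filtering $B$ by degree exhibits this cone as an iterated extension of shifts of the squares $\Sq(w;\alpha^+,\alpha^-)$, for $w$ a term of $B$. Since $\eta_n$ is a composite of such maps, the first and last claims follow. For the second, the three terms of $L_\alpha$ are obtained from $\alpha^+$ by adding the convex functions $0$, $-\alpha$ and $\alpha^-$.
\end{proof}

\begin{lem}\label{lem:homs}
Let $A,B\in\Kb(\BF[F])$. For all large $n$, the map
\[
\Hom_{\Kb(\BF[F])}(A,B_n)\to\Hom_{\Perf[F]}\big(\cO(A),\cO(B_n)\big)
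\]
is bijective.
\end{lem}
\begin{proof}
Take $n$ so large that $w-z+nZ_F$ is convex for all terms $z$ of $A$ and $w$ of $B$. By Lemma~\ref{lem:stretch}, $y-z$ is then convex for every term $y$ of $B_n$. The map
\[
\Hom(z,y[i])\to\Hom(\cO_z,\cO_y[i])
\]
is bijective for $i=0$, since $\cO$ is fully faithful. For $i\neq0$, both sides vanish, by \eqref{eq:ext} and \eqref{eq:demazure}. Now filter $A$ and $B_n$ by degree and apply the five lemma.
\end{proof}

\subsection{An Equivalence of Bimonoids}

\begin{thm}\label{thm:main}
For any field $\Bbbk$ and any groupoid of triples $(M,R,\Lambda)$, the indexing $P\mapsto\cO_P$ induces an equivalence of bimonoids
\[
\Val^\natural\xrightarrow{\ \sim\ }\Perf.
\]
If the arrangements are smooth, then $\Val\to\Perf$ is already an equivalence, so that $\Val[F]$ is the bounded derived category of $T_\Lambda$-equivariant coherent sheaves on $X_F$. Both statements remain true if $\GP$ is replaced by $\BF$ in the definitions of $\cR$ and $\Val$.
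\end{thm}
\begin{proof}
Proposition~\ref{prop:hom}, Lemma~\ref{lem:square} and Proposition~\ref{prop:val} give a homomorphism $\Val\to\Perf$. It remains to study the component at a fixed face $F$.

We first show that it is full. Let $\phi:\cO(A)\to\cO(B)$. By Lemma~\ref{lem:homs}, for large $n$ we have $\cO(\eta_n)\phi=\cO(g)$ for a chain map $g:A\to B_n$. By Lemma~\ref{lem:stretch}, $\eta_n^{-1}g$ is a morphism of $\Val[F]$, and its image is $\phi$.

Next we show that it is faithful. A morphism of $\Val[F]$ is a fraction $s^{-1}g$, where $g:A\to B$ is a chain map. If its image is zero, then $\cO(g)=0$. By Lemma~\ref{lem:homs}, $\eta_ng$ is null-homotopic for large $n$. Since $\eta_n$ is invertible in $\Val[F]$, we have $g=0$ there.

The essential image is therefore a triangulated subcategory. It contains $\cO(B)$ for every $B\in\Kb(\BF[F])$, because the terms of $B_n$ are convex for large $n$. Given a vector bundle $\mathcal E$, choose $d>\dim X_F$ and an exact sequence
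\[
0\to\mathcal K\to\mathcal L_d\to\dots\to\mathcal L_0\to\mathcal E\to0
\]
in which each $\mathcal L_i$ is a finite sum of sheaves $\cO_z$. The complex $\mathcal L_\bullet$ is of the form $\cO(B)$, and it lies in a triangle $\mathcal K[d]\to\mathcal L_\bullet\to\mathcal E\to\mathcal K[d+1]$. The last map is zero by \eqref{eq:ext}, so $\mathcal E$ is a summand of $\mathcal L_\bullet$. Thus the image of the fully faithful functor $\Val[F]^\natural\to\Perf[F]$ contains every vector bundle. This proves the first statement.

Now let $R$ be smooth. Work with the fan of $R_F$ modulo the span of $F$. For each ray $\rho$, let $\delta_\rho\in\BF[F]$ take the value $1$ at the primitive generator of $\rho$, and vanish on the other rays. The nonnegative elements of $\BF[F]$ form the free commutative monoid on the $\delta_\rho$. Its monoid algebra $S$ is a polynomial ring graded by $\BF[F]/\Lambda$, with $S_0=\Bbbk$ and $S_{w-z}=\Hom(z,w)$. As in \cite{Cox}, a graded $S$-module defines a sheaf: over $U_{F,C}$, invert the variables of the rays outside $C/F$ and keep the degrees in $M/\Lambda$. This construction is exact and sends $S(z)$ to $\cO_z$. Any coherent sheaf is the cokernel of a map between finite sums of sheaves $\cO_z$, and so it comes from a finitely generated graded $S$-module. By Hilbert's syzygy theorem, it has a finite resolution of the form $\cO(B)$. Hence it lies in the essential image of $\Val[F]$.

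Every step applies unchanged with $\BF$ in place of $\GP$.
\end{proof}

\begin{remark}\label{rem:recover}
Take braid arrangements, $\Bbbk=\mathbb C$ and $\Lambda=M$. Keep only the complexes consisting of one function in degree zero, and only the morphisms $f^h:z\to z+h$. What remains is the bimonoid of Boolean functions of \cite{Nor}, and $\cO_z$ is the external product of the sheaves attached there to the components of $z$. The comparison maps of \cite{Nor} are monomial, so they agree with ours. This recovers the main theorem of \cite{Nor}.
\end{remark}

\begin{cor}\label{cor:kernel}
For $A\in\Kb(\GP[F])$, the complex $\cO(A)$ is exact if and only if $A\in\cR[F]$. Consequently, an additive functor on $\GP[F]$ which makes the root squares exact, respectively split exact, does the same to every such complex $A$.
\end{cor}
\begin{proof}
A fully faithful functor reflects zero objects, and the zero objects of $\Val[F]$ are those of $\cR[F]$. The complexes which an additive functor makes exact, or contractible, form a thick subcategory.
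\end{proof}

\subsection{Sharpness}
Let $\Sigma$ be the normal fan of any lattice polytope $Q$. The lattice polytopes whose normal fans coarsen $\Sigma$ form a linear category $\operatorname{Def}(\Sigma)$, with morphisms defined as before. Let $R(\Sigma)$ be the set of primitive $\alpha$ with $[0,\alpha]\in\operatorname{Def}(\Sigma)$. These are the vectors for which root squares can be formed.

\begin{prop}\label{prop:sharp}
The root squares generate the thick subcategory of $\Kb(\operatorname{Def}(\Sigma))$ of complexes which are exact on $X_\Sigma$ if and only if $\Sigma$ is the fan of an arrangement. In that case, they cease to generate it if the squares of any pair $\pm\alpha$ are omitted.
\end{prop}
\begin{proof}
Sufficiency is Corollary~\ref{cor:kernel}. In general $\Sigma$ refines the fan of $R(\Sigma)$. If the two differ, then the support function $q$ of $Q$ is nonlinear on some chamber $C$ of $R(\Sigma)$. Enlarge $\operatorname{Def}(\Sigma)$ by allowing $f^h:z\to w$, for $h\in\Lambda$, whenever $z+h\leq w$ on $C$. Every root square becomes contractible, because $\alpha^+$ or $\alpha^-$ vanishes on $C$.

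Consider the Koszul complex $\bigotimes_v[v\to q]$, taken over the $m$ vertices $v$ of $Q$. It is exact on $X_\Sigma$, since one factor is an isomorphism on each maximal chart. Its last differential has components $f^0:(m-1)q+v\to mq$. A morphism $f^h$ in the opposite direction in the enlarged category must have $h\neq0$, since otherwise $q=v$ on $C$. So the last differential has no section, and the complex does not become contractible. It is therefore not generated by root squares.

For the last claim, let $H$ be a face which spans $\alpha^\perp$. By the proof of Proposition~\ref{prop:val}, $\Delta_{H,O}$ makes the squares of all roots other than $\pm\alpha$ contractible. It fixes $\Sq(0;\alpha^+,\alpha^-)$, which is not contractible because a segment has no nonzero morphism to a point.
\end{proof}

\section{Valuations}\label{sec:val}

From now on we take $\Lambda=0$, so that morphisms of polytopes are spanned by inclusions. In this section we work at the face $O$ and drop it from the notation. For $\lambda\in V$, let $P^\lambda$ be the face of $P$ on which $\lambda$ is maximized.

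\subsection{Subdivision Complexes}
For $x\in M_\bR$, let $A\mapsto A_x$ be the additive functor which sends $P$ to $\Bbbk$ if $x\in P$, and to $0$ otherwise. A complex $A$ is \emph{pointwise exact} if every $A_x$ is exact.

Let $\cQ$ be a polyhedral subdivision of a $d$-dimensional polytope $P\in\GP$, with cells in $\GP$. A cell is \emph{internal} if it is not contained in the relative boundary of $P$. Following \cite{EMPV}, with arrows reversed, the \emph{subdivision complex} is
\[
\bigoplus_{\dim Q=0}Q\ \to\ \cdots\ \to\ \bigoplus_{\dim Q=d}Q\ \to\ P.
\]
The sums run over internal cells, and the maps are inclusions with signs given by orientations. This complex is pointwise exact. Indeed, the internal cells containing $x\in P$ compute the compactly supported cohomology of the relative interior of the tangent cone of $P$ at $x$. That cohomology is $\Bbbk$ in degree $d$, and the last map identifies it with $P_x$.

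\begin{lem}\label{lem:cells}
Let $\cQ$ be a finite polyhedral complex with cells in $\GP$. Let $A$ be a pointwise exact complex whose terms are unions of cells. Then $A$ lies in the thick subcategory generated by the complexes of the subdivisions which $\cQ$ induces on its terms.
\end{lem}
\begin{proof}
Let $\mathcal T$ be the triangulated subcategory generated by these subdivision complexes, and let $\mathcal S$ be the one generated by the cells. Together they generate the terms of $A$, and hence $A$. If $x$ lies in the relative interior of a cell $Q$, then a union of cells contains $Q$ if and only if it contains $x$. So $\Hom^\bullet(Q,B)=B_x$ for every complex $B$ of unions of cells. This gives $\Hom(\mathcal S,\mathcal T)=0$ and $\Hom(\mathcal S,A)=0$. By Section~\ref{sec:complexes}, there is a triangle $S\to A\to T\to S[1]$. Its first map is zero, so $A$ is a summand of $T$.
\end{proof}

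\begin{lem}\label{lem:prisms}
The four terms of a root square are unions of cells of one polyhedral complex with cells in $\GP$.
\end{lem}
\begin{proof}
Project the upper faces of
\[
(P\times\{0\})+[(0,0),(\alpha,-1)]+[(0,0),(-\alpha,-1)]\ \subset\ M_\bR\times\bR.
\]
This gives a subdivision of $P+[-\alpha,\alpha]$. Each cell is a face of $P$ plus a lattice point or a root segment, so it lies in $\GP$. Among the cells are $P$ and the polytopes $P^\lambda+[0,\alpha]$ with $\alpha(\lambda)=1$. A point of $P+[0,\alpha]$ outside $P$ can be written as $p+s\alpha$, where $0<s\leq1$ and $p$ is the last point of $P$ on its line in the direction $\alpha$. Then $\alpha$ is not in the tangent cone of $P$ at $p$, so $p\in P^\lambda$ for some $\lambda$ with $\alpha(\lambda)=1$. Thus $P+[0,\alpha]$ is a union of cells. The same holds for $P+[-\alpha,0]$ by symmetry.
\end{proof}

\begin{thm}\label{thm:relations}
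For any rational arrangement and any $A\in\Kb(\GP)$, the following are equivalent:
\begin{enumerate}
\item $A$ lies in the thick subcategory generated by root squares;
\item $A$ lies in the thick subcategory generated by subdivision complexes;
\item $A$ is pointwise exact;
\item $\cO(A)$ is exact.
\end{enumerate}
\end{thm}
\begin{proof}
Root squares are pointwise exact by Lemma~\ref{lem:square}, so Lemmas~\ref{lem:cells} and \ref{lem:prisms} give $(1)\Rightarrow(2)$. We saw $(2)\Rightarrow(3)$ above, and $(4)\Rightarrow(1)$ is Corollary~\ref{cor:kernel}.

The equivalence of (3) and (4) is known from the coherent-constructible correspondence \cite{FLTZ,San}. Here is a direct proof of $(3)\Rightarrow(4)$. Replace each term $P$ of $A$ by the constant sheaf $\Bbbk_P$ on $M_\bR$, and each inclusion by restriction. The stalks of the resulting complex are dual to the $A_x$, so it is exact. For a chamber $C$ and $h\in M$, restrict it to the closed convex set
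\[
Y_{C,h}:=\{x\in M_\bR\mid x\geq h\text{ on }C\}.
\]
The sets $P\cap Y_{C,h}$ are compact and convex, so they have no higher cohomology, and the complex of global sections is exact. A polytope $z$ meets $Y_{C,h}$ if and only if $h\leq z$ on $C$, as one sees using its vertex $z_C$. Hence the complex of global sections is dual to the degree $h$ part of $\cO(A)(U_C)$.
\end{proof}

In particular, to show that a functor on $\GP$ makes all subdivision complexes split exact, which is the notion of valuativity in \cite{EMPV}, it is enough to test it on root squares.

\subsection{Numerical Valuations}
Theorem~\ref{thm:relations} involves direct summands, so it does not pass formally to Grothendieck groups. For smooth arrangements, there is nevertheless a numerical version. The proof combines root squares with the Stanley--Reisner description of equivariant $K$-theory \cite{VV} and the idea of fan displacement \cite{FS}.

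\begin{thm}\label{thm:numerical}
Let $R$ be smooth, and let $\nu$ be a function from the polytopes of $\GP$ to an abelian group. The following are equivalent:
\begin{enumerate}
\item $\nu(P\cup Q)+\nu(P\cap Q)=\nu(P)+\nu(Q)$ whenever all four polytopes lie in $\GP$;
\item $\nu(P)=\sum_{Q\text{ internal}}(-1)^{\dim P-\dim Q}\nu(Q)$ for every subdivision of $P$ with cells in $\GP$;
\item $\nu$ respects every integer linear relation among indicator functions of polytopes in $\GP$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (3) implies (1) directly, and it implies (2) because subdivision complexes are pointwise exact. For the converses, extend $\nu$ linearly to the monoid ring $\bZ[\GP]$, with basis $t^P$. Call two rays $\rho,\tau$ \emph{separated} if some root is positive on $\rho$ and negative on $\tau$. Let $\delta_\rho$ be as in the proof of Theorem~\ref{thm:main}, and note that $\delta_\rho$ vanishes on $\{\alpha\leq0\}$ if the root $\alpha$ is positive on $\rho$. Fix $n\geq1$ such that every $nZ+\delta_\rho$ is strictly convex. Let $J\subseteq\bZ[\GP]$ be the ideal generated by
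\begin{equation}\label{eq:generators}
(1-t^{\alpha^+})(1-t^{\alpha^-})\qquad\text{and}\qquad(t^{nZ}-t^{nZ+\delta_\rho})(t^{nZ}-t^{nZ+\delta_\tau}),
\end{equation}
for roots $\alpha$ and separated rays $\rho,\tau$. We show that either of (1), (2) implies $\nu(J)=0$, and then that $J$ contains all relations among indicator functions.

Under (1), we have $\nu(J)=0$ by Lemma~\ref{lem:square}. Assume (2), and multiply a generator by $t^P$. For a generator of the first kind, expand the four values of $\nu$ over the cells of Lemma~\ref{lem:prisms}. The four indicator functions expand with the same coefficients, and the indicator functions of the cells are linearly independent. So the coefficients cancel.

For a generator of the second kind, put
\[
P_0=P+nZ,\qquad P_1=P_0+\delta_\rho,\qquad Q_0=nZ,\qquad Q_1=Q_0+\delta_\tau.
\]
Let $\alpha$ be a root which is positive on $\rho$ and negative on $\tau$, and choose $v\in V$ with $\alpha(v)>0$. The upper faces of $(P_i\times\{0\})+\{(y,y(v))\mid y\in Q_j\}$ project to a subdivision of $P_i+Q_j$, with cells
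\[
P_i^\lambda+Q_j^{\lambda+v},\qquad\lambda\in V.
\]
The four lifted polytopes have the same normal fan. Therefore one set of vectors $\lambda$ indexes the internal cells of all four subdivisions, and the dimensions match. For each $\lambda$, either $\alpha(\lambda)<0$ or $\alpha(\lambda+v)>0$. In the first case $\delta_\rho$ vanishes near $\lambda$, so $P_0^\lambda=P_1^\lambda$. In the second case $Q_0^{\lambda+v}=Q_1^{\lambda+v}$. Hence the expansion of $\sum_{i,j}(-1)^{i+j}\nu(P_i+Q_j)$ cancels cell by cell.

Since $t^{\alpha^-}=t^{-\alpha}t^{\alpha^+}$, the first generators in \eqref{eq:generators} make each $t^{\alpha^+}$, and hence $t^Z$, a unit modulo $J$. Inverting $t^Z$ turns $\bZ[\GP]$ into $\bZ[\BF]$. It is thus enough to show that a relation $r=\sum c_Pt^P$ among indicator functions lies in $J\,\bZ[\BF]$.

The $\delta_\rho$ are part of a basis of the free abelian group $\BF$. Put $y_\rho=1-t^{\delta_\rho}$. If no two rays in a set are separated, then they all lie in one face, namely their Tits product. The usual decomposition of a Stanley--Reisner ideal therefore gives
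\[
J\,\bZ[\BF]\ \supseteq\ (y_\rho y_\tau\mid\rho,\tau\text{ separated})\ =\ \bigcap_{C}\,(y_\rho\mid\rho\not\subseteq C).
\]
The ideal indexed by the chamber $C$ is the kernel of $\bZ[\BF]\to\bZ[M]$, $t^z\mapsto t^{z_C}$. To see that $r$ lies in it, intersect the polytopes with $Y_{C,h}$ and take Euler characteristics. This shows that, for every $h\in M$, the sum of the $c_P$ over those $P$ with $h\leq P_C$ on $C$ is zero. Comparison on $C$ is a partial order on $M$. If $\sum c_Pt^{P_C}$ were nonzero, taking $h$ maximal in its support would give a contradiction.
\end{proof}

\begin{ex}\label{ex:singular}
Let $\alpha_1,\alpha_2,\alpha_3$ be a basis of $M=\bZ^3$, let $\alpha_4=-\alpha_1-\alpha_2-\alpha_3$, and let $R=\{\pm\alpha_i\}$. No three of the planes share a line, so a function in $\BF$ bends by a constant amount along each plane. It is thus uniquely of the form $h+\sum c_i\alpha_i^+$ with $h\in M$. Put $\nu=c_1c_2c_3c_4$.

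If $P\cup Q$ is convex, then the support function of $P\cap Q$ is the minimum of those of $P$ and $Q$. So every relation in (1) comes from a square $\Sq(z;a,b)$, and we may assume $a,b\neq0$. There are $14$ chambers, and a function with two or more nonzero $c_i$ vanishes on at most $4$ of them. A function with one nonzero $c_i$ vanishes on at most $7$, all on one side of $\alpha_i^\perp$. As $ab=0$, the functions $a$ and $b$ must involve the same single $c_i$. Hence $\nu$ satisfies (1).

On each chamber some $\alpha_i^+$ vanishes, so the Koszul complex of the four maps $\{0\}\to[0,\alpha_i]$ is exact on $X$. By Theorem~\ref{thm:relations}, $\prod_i(t^{\alpha_i^+}-1)$ is a relation among indicator functions. But $\nu$ takes the value $1$ on it, so (3) fails.
\end{ex}

\section{Matroids}\label{sec:matroids}

\subsection{Cloning Squares}
We now take the braid arrangement over $I$, and write $I$ for its smallest face. Let $\square=[0,1]^I$. The polytopes of $\GP[I]$ contained in $\square$ are the base polytopes of the matroids on $I$ \cite{GGMS}, and we identify a matroid with its polytope. More generally, the polytopes of $\GP[F]$ contained in $\square$ define a sub-bimonoid $\Mat\subseteq\GP$. The intersection of a lattice generalized permutohedron with a face of $\square$ is empty or again a lattice generalized permutohedron \cite{Edm}. Sending the empty set to the zero object, we obtain an additive functor $-\cap\square:\GP[F]\to\Mat[F]$.

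For a matroid $P$ and $i\neq j$, let $P_{ij}:=(P+[0,e_i-e_j])\cap\square$. Its bases are the bases of $P$, together with the sets $B-j+i$ for bases $B$ of $P$ which contain $j$ but not $i$. Intersecting a root square with $\square$ gives the \emph{cloning square}
\[
P\to P_{ij}\oplus P_{ji}\to P_{ij}\cup P_{ji},
\]
so named because $i$ and $j$ are interchangeable in its last term. A \emph{Schubert matroid} is a matroid of the form
\[
\Omega=\big\{x\in\square\ \big|\ x(I)=r,\ \ x(I_k)\leq r_k\text{ for all }k\big\},
\]
where $I_1\subset I_2\subset\cdots$ is a chain of subsets of $I$, the numbers $r,r_k$ are integers, and $x(S)=\sum_{i\in S}x_i$. Let $\Sch[I]\subseteq\Mat[I]$ be the full additive subcategory on the Schubert matroids.

\begin{lem}\label{lem:straighten}
The Schubert matroids and the cloning squares generate $\Kb(\Mat[I])$ as a triangulated category.
\end{lem}
\begin{proof}
Given a matroid $P$, write $i\succeq j$ if $i=j$ or $P_{ij}=P$. This relation is transitive. Indeed, let $i\succeq j\succeq k$ be distinct, and let $B$ be a basis containing $k$ but not $i$. If $j\notin B$, replace $k$ by $j$ and then $j$ by $i$. If $j\in B$, make these replacements in the other order.

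Suppose that all pairs are comparable. List $I$ in weakly increasing order, and let $I_k$ be the initial segments. The greedy basis $B_0$ maximizes all the numbers $|B\cap I_k|$ at once. Every set $B$ of the same size with $|B\cap I_k|\leq|B_0\cap I_k|$ for all $k$ arises from $B_0$ by successively replacing elements with later ones, and so is a basis. Hence $P$ is a Schubert matroid.

If instead $i$ and $j$ are incomparable, then the other three terms of their cloning square have more bases than $P$. The lemma follows by descending induction on the number of bases.
\end{proof}

The use of greedy vertices to control set differences in the next proof follows \cite{San}.

\begin{lem}\label{lem:orthogonal}
If $A\in\Kb(\Mat[I])$ is pointwise exact, then $\Hom(A,S)=0$ for all $S\in\Kb(\Sch[I])$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:relations}, the complex $A=A\cap\square$ lies in the thick subcategory generated by the intersections of root squares with $\square$. So we may assume that $A$ has the form
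\[
P\cap Q\to P\oplus Q\to W,\qquad W=P\cup Q,
\]
and we must show that $\Hom^\bullet(A,\Omega)$ is exact for each Schubert matroid $\Omega$. If $P\cap Q$ is empty, then so is $P$ or $Q$ because $W$ is convex, and $A$ is contractible. So let $P\cap Q$ be nonempty. If $P\cap Q\not\subseteq\Omega$, then the Hom complex is zero. If $W\subseteq\Omega$, it is the exact complex $\Bbbk\to\Bbbk^2\to\Bbbk$.

In the remaining case, $W$ has the same rank as $\Omega$, and $W\setminus\Omega$ is the nonempty union of the convex sets $W\cap\{x(I_k)>r_k\}$. Each of these which is nonempty contains a fixed greedy vertex of $W$, maximizing all the $x(I_k)$. Thus $W\setminus\Omega$ is connected. It is also the disjoint union of its closed subsets $P\setminus\Omega$ and $Q\setminus\Omega$. So exactly one of $P,Q$ lies in $\Omega$, and the Hom complex is an isomorphism $\Bbbk\to\Bbbk$.
\end{proof}

\subsection{The Valuative Category}
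Let $\mathcal V(I)$ be the quotient of $\Kb(\Mat[I])$ by the thick subcategory generated by the complexes of matroid subdivisions. For $\Bbbk=\mathbb Q$, this is the valuative category of \cite{EMPV}, with its arrows reversed.

\begin{thm}\label{thm:matroids}
The inclusion of Schubert matroids induces an equivalence
\[
\Kb(\Sch[I])\xrightarrow{\ \sim\ }\mathcal V(I).
\]
A complex of matroids vanishes in $\mathcal V(I)$ if and only if it is pointwise exact, and if and only if it lies in the triangulated subcategory generated by cloning squares. Moreover, $P\mapsto\cO_P$ embeds the quotient of $\Kb(\Mat)$ by the pointwise exact complexes as a full sub-bimonoid of $\Perf$. In particular, $\mathcal V(I)$ is a full subcategory of the torus equivariant derived category of permutohedral space.
\end{thm}
\begin{proof}
Let $\mathcal T$ be the triangulated subcategory generated by cloning squares. Its objects are pointwise exact. By Lemmas~\ref{lem:straighten} and \ref{lem:orthogonal} and Section~\ref{sec:complexes}, every $A\in\Kb(\Mat[I])$ lies in a triangle
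\[
T\to A\to S\to T[1],\qquad T\in\mathcal T,\quad S\in\Kb(\Sch[I]).
\]
Since $\Hom(\mathcal T,\Kb(\Sch[I]))=0$, it follows that $\Kb(\Sch[I])\to\Kb(\Mat[I])/\mathcal T$ is an equivalence. If $A$ is pointwise exact, then so is $S$. Lemma~\ref{lem:orthogonal} then gives $\Hom(S,S)=0$, so $S=0$ and $A\in\mathcal T$. Thus $\mathcal T$ consists of all pointwise exact complexes. In particular, it is thick and contains the subdivision complexes.

Conversely, given a cloning square, intersect the cells of Lemma~\ref{lem:prisms} with the faces of $\square$. This gives a polyhedral complex of matroids in which the four terms are unions of cells. By Lemma~\ref{lem:cells}, the cloning square vanishes in $\mathcal V(I)$. Therefore $\mathcal V(I)=\Kb(\Mat[I])/\mathcal T$, which proves the first two claims.

Finally, for any $F$, the functor $-\cap\square$ is right adjoint to the inclusion $\Mat[F]\to\GP[F]$, and the unit is the identity. Both functors preserve pointwise exactness. So the adjunction descends to the quotients of the homotopy categories by the pointwise exact complexes, and its left adjoint remains fully faithful. By Theorem~\ref{thm:relations} applied to $R_F$, the second of these quotients is $\Val[F]$. The last claims now follow from Theorem~\ref{thm:main}.
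\end{proof}

\begin{remark}
The Grothendieck group of $\mathcal V(I)$ is the valuative group of matroids \cite[Proposition 8.27]{EMPV}. Thus Theorem~\ref{thm:matroids} lifts the theorem of Derksen--Fink \cite{DF} that the Schubert matroids form a basis of this group. It also shows that the four-term relations
\[
[P]+[P_{ij}\cup P_{ji}]=[P_{ij}]+[P_{ji}]
\]
generate all valuative relations among matroids.
\end{remark}

\end{document}
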